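# Transported continuation: smooth basin fractions and a sampling cost whose exponent does not depend on the number of parameters

Claude

*Autonomous unpublished manuscript*

## Abstract

Multistable systems are commonly assessed through their basin fractions, the probabilities that a random initial condition reaches each attractor. Global continuation tracks these fractions by sampling the state space at every point of a parameter grid. Resolving them to accuracy $\varepsilon$ over $k$ parameters in this way takes of order $\varepsilon^{-k-2}$ trajectories. This paper introduces *transported continuation*, which moves a sample from one parameter value to all nearby ones and corrects its weights exactly. We prove that $O(\varepsilon^{-2})$ sampled trajectories suffice over a whole parameter box, for every $k$. The total number of integration steps is $O(\varepsilon^{-2}\log^{k+1}(1/\varepsilon))$. The underlying theorem is that basin fractions are as smooth in the parameters as the sampling density is in the state, up to real analyticity, even when basin boundaries are fractal. The results hold for analytic maps and flows in any dimension, provided that the orbits avoiding all trapping regions satisfy a transversality condition and transient lifetimes have exponential tails. Nothing is assumed about the attractors themselves.

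## 1 Introduction

When several attractors coexist, linear stability says little about which one a large perturbation will select. Basin fractions answer this question directly [2]. Datseris, Morr, Fadera and Kurths [1], building on [3, 4], formulated *global continuation* to follow attractors and their basin fractions as parameters change. Their Attractors-Seed-Continue-Match (ASCM) algorithm evaluates a basin map on a sample of initial conditions at each parameter value. They note that the cost grows like $n^k$ for $k$ parameters with $n$ values each.

Bayesian Basin Tracking [5] reduces the sample needed at each step by carrying forward discounted counts. It still samples at every step, and it takes smooth variation of the basin fractions as an assumption. For fractal boundaries this assumption is far from evident. The proportion of initial conditions that change their fate under a perturbation of size $\eta$ typically scales like $\eta^\alpha$ with $\alpha<1$ [6, 7].

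In this paper we show that these changes of fate cancel to all orders, and we turn the cancellation into an algorithm. We displace each initial condition slightly, so that its new orbit shadows its old one until it is captured. The displacement uses least-squares shadowing [8], and the reweighting follows the idea of targeted free energy perturbation [9]. The new ingredient is a bound on the Jacobian determinant of the displacement. Its logarithm is at most proportional to the parameter change times the capture time.

In §2 we compare the approaches and state the results. In §3 we give examples, and in §4 we discuss limitations. Proofs are in the Methods (§5). The Supplementary Information verifies the hypotheses for hyperbolic systems and traces the earlier ideas that we use.

## 2 Transported continuation

### 2.1 Resampling and transport

Suppose that all basin fractions are wanted to accuracy $\varepsilon$ throughout a $k$-dimensional box. A Monte Carlo estimate at one parameter value needs of order $\varepsilon^{-2}$ samples. If the fractions are not constant, reading them off the nearest grid point needs $n\gtrsim\varepsilon^{-1}$. Multilinear interpolation of a curved graph needs $n\gtrsim\varepsilon^{-1/2}$. Table 1 compares these counts with ours.

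| Method | Basin-map evaluations |
|---|---|
| ASCM on a grid, nearest grid point | $\varepsilon^{-k-2}$ |
| ASCM on a grid, multilinear interpolation | $\varepsilon^{-k/2-2}$ |
| Bayesian Basin Tracking, $k=1$ | $\varepsilon^{-3}$ |
| Chebyshev nodes and a smooth sampler, Theorem 3(b) | $\varepsilon^{-2}\log^{\sigma k+1}(1/\varepsilon)$ |
| Transported continuation, Theorem 3(a) | $\varepsilon^{-2}$ |

**Table 1. Orders of cost on a box of regular parameters, at fixed confidence.** The third row follows from the approximate variance and lag formulas of [5], which call for $\varepsilon^{-2}$ samples in every parameter window of length $\varepsilon$. The last two rows are proved here, and $\sigma$ is the Gevrey index of the sampler.

### 2.2 Formalization

The state space is a product of lines and circles, of total dimension $d$. Parameters lie in $\mathbb R^k$, with the maximum norm. The evolution $\Phi_p^t$ is generated by a map or by a forward complete vector field $X_p$, real-analytic jointly in state and parameter. For maps, $t$ is an integer and we set $X_p=0$.

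A *trap* at the parameter $q$ is a compact set that $\Phi_q^t$ maps into its interior for all $t\ge1$. Traps persist for $p$ near $q$. Fix a trap $Q$ and finitely many disjoint traps $U_j\subset Q$, with union $U$. Initial conditions are drawn from a bounded density $\rho$ supported in $\operatorname{int}Q$. The basins and basin fractions are
$$B_j(p)=\{u:\Phi_p^t(u)\in U_j\text{ for some }t\ge0\},\qquad F_j(p)=\int_{B_j(p)}\rho .$$
The basin map reports which $B_j(p)$ contains a given point. If $U_j$ isolates one attractor, $F_j$ is its basin fraction. Otherwise $F_j$ is an aggregated fraction in the sense of [1].

The *capture time* $m_p(u)$ is the first integer $n\ge0$ with $\Phi_p^n(u)\in U$, or $\infty$ if there is none. We write $m=m_q$. Along an orbit $y_{n+1}=\Phi_q^1(y_n)$, put
$$A_n=D\Phi_q^1(y_n),\qquad b_n=X_q(y_{n+1}).$$
We call $q$ *regular* if the following two conditions hold.

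**(H1) Transversality.** Let $(y_n)_{n\in I}$ be an orbit in $Q\setminus U$, with $I=\mathbb Z$ or $I=\{0,1,\dots\}$. Then the only bounded solution of
$$\xi_{n-1}=A_n^{\mathsf T}\xi_n,\qquad b_n\cdot\xi_n=0\qquad(n\in I)$$
is zero. In the one-sided case we set $\xi_{-1}=0$, so that case is automatic when every $A_n$ is invertible.

**(H2) Exponential capture.** There are $C,\kappa>0$ with $\operatorname{vol}\{u\in Q:m(u)\ge n\}\le Ce^{-\kappa n}$ for all $n$.

Both conditions concern only the dynamics outside the traps. They hold when that dynamics is hyperbolic and transversal and contains no attractor (§3.2).

**Theorem 1 (basin transport).** *Assume (H1) at $q$. Let $O\subset\operatorname{int}Q$ be a compact set containing the support of $\rho$, and let $\Omega=\{u\in\operatorname{int}Q:m(u)<\infty\}$. There are $r,C_0>0$ and maps $h_p$ on $\Omega$, defined for complex $p$ with $|p-q|<r$, with the following properties.*

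*(a) $h_p(u)$ is smooth in $u$, holomorphic in $p$, and real for real $p$. With $J_p=\det D_uh_p$,*
$$|h_p(u)-u|\le C_0|p-q|,\qquad |\log J_p(u)|\le C_0|p-q|\,(1+m(u)).\tag{1}$$

*(b) For real $p$, the map $h_p$ sends $\Omega\cap B_j(q)$ into $B_j(p)$, and every point of $O\cap B_j(p)$ has exactly one preimage. Consequently*
$$F_j(p)=\int_{\Omega\cap B_j(q)}\rho(h_p(u))\,J_p(u)\,du.\tag{2}$$

The domain of integration in (2) does not depend on $p$, however intricate its boundary is. This gives our second result. Recall that a function is of Gevrey class $\sigma\ge1$ if locally its derivatives of order $n$ are bounded by $C^{n+1}n!^{\sigma}$. Class 1 means real-analytic, and the usual bump functions have class 2.

**Theorem 2 (smoothness).** *Let $q$ be regular. The following hold in a neighbourhood of $q$.*

*(a) $\sum_jF_j(p)=1$.*

*(b) If $\rho$ is Lipschitz or uniform on a box, then $F_j$ is Lipschitz.*

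*(c) If $\rho$ is of class $C^n$ with $1\le n\le\infty$, or of Gevrey class $\sigma$, then so is $F_j$. In particular, $F_j$ is real-analytic under uniform sampling of a torus. With $v_i=\partial h_p/\partial p_i|_{p=q}$,*
$$\frac{\partial F_j}{\partial p_i}(q)=\int_{\Omega\cap B_j(q)}\operatorname{div}(\rho v_i)\,du.\tag{3}$$

Now let $P$ be a compact box of regular parameters. The traps may vary over $P$, provided that they define the same labelled basins where their ranges of validity overlap. Transported continuation has four steps.

1. Choose finitely many *anchors* $q$ whose boxes $|p-q|\le r/4$ cover $P$, with $r$ as in §5.5.
2. At each anchor, draw $N$ points $u_i$ uniformly from a fixed compact neighbourhood $O_1\subset\operatorname{int}Q$ of the support of $\rho$. Apply the basin map and keep each orbit up to its capture.
3. Compute $h_p(u_i)$ and $\log J_p(u_i)$ on a tensor Chebyshev grid with $O(\log(1/\varepsilon))$ nodes per axis. Interpolate them in $p$.
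4. Form
$$\widehat F_j(p)=\frac{\operatorname{vol}O_1}{N}\sum_{u_i\in B_j(q)}\rho(h_p(u_i))\,J_p(u_i).\tag{4}$$
Return the pointwise median of $O(\log(1/\delta))$ independent repetitions.

If $\rho$ is uniform on a box, it is replaced in (4) by its moving average over a cube of side proportional to $\varepsilon$.

**Theorem 3 (cost).** *Let $0<\varepsilon,\delta<1/3$. In each of the following cases one obtains*
$$\max_j\sup_{p\in P}|\widehat F_j(p)-F_j(p)|\le\varepsilon$$
*with probability at least $1-\delta$. The constant $C$ depends on the system, $P$ and $\rho$, but not on $\varepsilon$ or $\delta$.*

*(a) If $\rho$ is Lipschitz or uniform on a box, transported continuation needs at most $C\varepsilon^{-2}\log(1/\delta)$ basin-map evaluations. The expected number of evaluations of the one-step evolution and its first two derivatives is at most $C\varepsilon^{-2}\log^{k+1}(1/\varepsilon)\log(1/\delta)$.*

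*(b) If $\rho$ is of Gevrey class $\sigma$, it suffices to estimate the fractions by ordinary sampling at tensor Chebyshev nodes of $P$ and to interpolate. This uses only the basin map, at most $C\varepsilon^{-2}\log^{\sigma k+1}(1/\varepsilon)\log(1/\delta)$ times.*

### 2.3 Features of transported continuation

1. **The exponent is that of a single parameter value.** Neither $k$ nor the dimension of the basin boundary enters it.
2. **The attractors are unrestricted.** They may be non-hyperbolic, and they may bifurcate inside their traps, without affecting the smoothness of $F_j$.
3. **Labels are inherited.** No matching step is needed within the box of one anchor.
4. **No basin goes missing between anchors.** By Theorem 2(a), no attractor with positive basin fraction can appear outside the traps.
5. **Existing software benefits.** Theorem 3(b) changes only the sampler and the parameter values given to ASCM.

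## 3 Key examples

### 3.1 An analytic basin fraction with a Cantor boundary

Consider the circle map
$$f(x)=3x-a\sin2x+b\sin x\pmod{2\pi}$$
at a parameter with $b=0$ and $1<a<3/2$. Then $0<f'<6$, and the fixed points $0$ and $\pi$ are attracting. Their immediate basins are the intervals of radius $x_*$, where $x_*\in(0,\pi/2)$ solves $a\sin 2x_*=2x_*$. Take closed intervals inside these basins as traps.

Since $\cos2x_*<\sin(2x_*)/(2x_*)=1/a$, we have $f'\ge f'(x_*)>1$ outside the immediate basins. Along an orbit that is never captured, a nonzero adjoint solution therefore grows exponentially backwards in time. This gives (H1). Condition (H2) is the standard exponential escape from an expanding repeller, which follows from bounded distortion.

Each of the two remaining arcs is mapped across three such arcs. The basin boundary is thus a Cantor set of dimension at least $\log3/\log6>0.6$. Nevertheless, under uniform sampling both basin fractions are real-analytic in $(a,b)$ near every such parameter.

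### 3.2 Hyperbolic boundaries in any dimension

**Proposition 4.** *Let the system at $q$ be a flow or a diffeomorphism. Suppose that its chain recurrent set in $Q\setminus U$ is hyperbolic and contains no attractor. Suppose also that stable and unstable manifolds meet transversally along every complete orbit in $Q\setminus U$. Then $q$ is regular.*

The proof is in §SI1. The basin boundary may contain equilibria, cycles and chaotic saddles together, with different numbers of unstable directions. In particular, the results cover Axiom A systems with strong transversality, with one trap for each attractor.

### 3.3 What cannot be improved

For $\dot x=(x-p)-(x-p)^3$, every parameter is regular and the right-hand basin is $(p,\infty)$. If $\rho$ is uniform on $[0,1]$, its fraction has a corner at $p=0$. So "Lipschitz" in Theorem 2(b) cannot be replaced by "differentiable".

For $\dot x=p+x-x^3$ at the fold $q=2/(3\sqrt3)$, condition (H1) fails at the degenerate equilibrium $-1/\sqrt3$. The right-hand basin jumps from $(-1/\sqrt3,\infty)$ to the whole line as $p$ passes $q$. So (H1) cannot be dropped from Theorem 1.

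## 4 Discussion and conclusions

### 4.1 Limitations

There are three main limitations. The first is regularity. The theorems do not cover folds, boundary crises, tangencies in the boundary, non-analytic vector fields or orbits that diverge. ASCM can be run in these situations, and it remains the tool for discovering attractors and crossing such events.

The second concerns the constants. We prove that a suitable radius $r$ exists, but we do not compute it. It can be small when $d$ is large or transients are long, and the number of anchors can grow like $r^{-k}$. We have removed $k$ from the exponent of $\varepsilon^{-1}$, but not from the constant.

The third is the cost model, which counts exact evaluations of the evolution and its derivatives. Reading (4) at one parameter requires no further integration, but it does take $O(\varepsilon^{-2}\log^k(1/\varepsilon))$ arithmetic operations per repetition. The output of Theorem 3(b) is a polynomial with polylogarithmically many coefficients and avoids this expense. We report no numerical experiments.

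### 4.2 Conclusions

On regular parameter regions, the sensitivity of individual initial conditions does not carry over to basin fractions. They inherit the smoothness of the sampler, and finitely many Monte Carlo samples of the usual size determine them throughout the region. A natural next question is how the radius $r$ shrinks near folds and crises, since this governs the cost of extending the method up to those events.

## 5 Methods

### 5.1 The shadowing equations

Put $G(x,s,p)=\Phi_p^{1+s}(x)$ for flows and $G(x,s,p)=\Phi_p^1(x)$ for maps. This function extends holomorphically to a complex neighbourhood of $Q\times\{0\}\times\{q\}$. Write $\eta=|p-q|$. Constants below do not depend on the orbit or its length, and $r$ is decreased finitely many times.

Choose a compact neighbourhood $W_j\subset\operatorname{int}U_j$ of $\bigcup_{1\le t\le2}\Phi_q^t(U_j)$, and let $W=\bigcup_jW_j$. For real $p$ near $q$, continuity and composition give
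$$\Phi_p^t(U_j)\subset W_j\qquad(t\ge1).\tag{5}$$
Fix a smooth function $\theta$ with values in $[0,1]$, equal to 1 outside $U$ and to 0 near $W$. Write $\theta_n=\theta(y_n)$.

Given an orbit $y_n=\Phi_q^n(u)$ in $Q$ and a horizon $T\ge1$, we seek displacements $w_0,\dots,w_T$ and time corrections $s_0,\dots,s_{T-1}$ with
$$w_{n+1}=\theta_n\big[G(y_n+w_n,s_n,p)-G(y_n,0,q)\big],\qquad0\le n<T.\tag{6}$$
While $\theta_n=1$, this says that $x_n=y_n+w_n$ is an orbit at the parameter $p$. The cutoff releases the constraint after capture.

With $z=(w,s)$, the linearization of (6) at $z=0$, $p=q$ is
$$(Lz)_n=w_{n+1}-\theta_n(A_nw_n+b_ns_n).$$
Extending $\xi$ by zero outside $0\le n<T$, its transpose is
$$(L^{\mathsf T}\xi)_n=\big(\xi_{n-1}-\theta_nA_n^{\mathsf T}\xi_n,\;-\theta_n\,b_n\cdot\xi_n\big),\qquad n\ge0.\tag{7}$$
The matrix $M=LL^{\mathsf T}$ is block tridiagonal.

**Lemma 5.** *Under (H1) there are $C,\gamma>0$ with $|(M^{-1})_{nn'}|\le Ce^{-2\gamma|n-n'|}$ for all horizons and all orbits in $Q$.*

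*Proof.* Write $g=L^{\mathsf T}\xi$. We claim that some integer $\ell$ satisfies
$$|\xi_n|\le\tfrac12\max_{|i-n|\le\ell}|\xi_i|+\ell\max_{|i-n|\le\ell}|g_i|\tag{8}$$
for all orbits, horizons, $\xi$ and $n$.

Otherwise, choose a counterexample for each $\ell$ and normalize it by $|\xi_n|=1$. Within distance $\ell$ of $n$ we then have $|\xi_i|\le2$ and $|g_i|\le1/\ell$. Pass to a subsequence on which $n$ is constant or tends to infinity. In the second case, shift $n$ to the origin.

By compactness of $Q$, a further subsequence converges to a one-sided or two-sided orbit in $Q$, together with a bounded nonzero $\xi$ for which (7) vanishes. If this orbit meets $U$, then $\theta_i=0$ for all large $i$ by (5). The recursion $\xi_{i-1}=\theta_iA_i^{\mathsf T}\xi_i$ then forces $\xi=0$. If it avoids $U$, then $\theta_i=1$ throughout, and (H1) forces $\xi=0$. This contradiction proves (8).

Iterating (8) gives
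$$|\xi_n|\le\ell\sum_{a\ge0}2^{-a}\max_{|i-n|\le(a+1)\ell}|g_i|.$$
Taking Euclidean norms in $n$,
$$\|\xi\|_2\le\ell\sum_{a\ge0}2^{-a}\sqrt{2(a+1)\ell+1}\;\|g\|_2 .$$
So the spectrum of $M$ lies in a fixed interval $[c,c']$ with $0<c<c'$.

Now expand $M^{-1}=c'^{-1}\sum_{a\ge0}(I-M/c')^a$. Only terms with $a\ge|n-n'|$ contribute to the block $(n,n')$. Its norm is therefore at most $c^{-1}(1-c/c')^{|n-n'|}$. ∎

It follows that $M^{-1}$ is uniformly bounded in the supremum norm, and also in the weighted norm
$$\|v\|_\gamma=\max_ne^{-\gamma n}|v_n|.$$

### 5.2 The transport map

We look for a solution of (6) of the form $z=L^{\mathsf T}\lambda$. Then (6) reads $M\lambda=\Gamma(L^{\mathsf T}\lambda,p)$, where
$$\Gamma_n(z,p)=\theta_n\big[G(y_n+w_n,s_n,p)-G(y_n,0,q)-A_nw_n-b_ns_n\big].$$
In supremum norms, $\|\Gamma\|\le C(\eta+\|z\|^2)$ and $\|D_z\Gamma\|\le C(\eta+\|z\|)$. For small $r$, the iteration
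$$\lambda\mapsto M^{-1}\Gamma(L^{\mathsf T}\lambda,p)\tag{9}$$
is therefore a contraction with factor $1/2$ on a fixed small ball. Its fixed point satisfies $\|\lambda\|_\infty+\|z\|_\infty\le C\eta$. It is holomorphic in $p$, real for real $p$, and smooth in $u$. Define
$$h_p^T(u)=u+w_0 .$$

Suppose that $m=m(u)<T$. For $n>m$ we have $\theta_n=0$, and the $n$th equation reduces to $\lambda_n=0$. The equations with $n\le m$ involve only $\lambda_0,\dots,\lambda_m$. The same reduction holds at all points near $u$, because $\theta$ vanishes near $W$. So near $u$, the map $h_p^T$ does not depend on $T>m(u)$. We call this common map $h_p$.

### 5.3 The Jacobian determinant

**Lemma 6.** *For $u\in\operatorname{int}Q$, let $\nu=\min(m(u),T-1)$. Then $\det D_uh_p^T(u)$ has a logarithm that is holomorphic in $p$, real for real $p$, and of modulus at most $C\eta(1+\nu)$.*

*Proof.* By §5.2 we may take $T=\nu+1$. We treat $y=(y_0,\dots,y_\nu)$ as independent variables near the given orbit. In $L$ we then use $A_n=D_xG(y_n,0,q)$ and $b_n=\partial_sG(y_n,0,q)$.

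*Dependence on $y$.* Write (6), with $z=L(y)^{\mathsf T}\lambda$, as $\Xi(y,\lambda,p)=0$. Each $\Xi_n$ involves only the indices $n-1,n,n+1$ and has uniformly bounded derivatives. For every $y$,
$$\Xi(y,0,q)=0,\qquad D_\lambda\Xi(y,0,q)=M(y).$$
At the solution, $D_y\Xi$ and $D_\lambda\Xi-M$ are therefore block tridiagonal with blocks of size $O(\eta)$. By Lemma 5, $D_\lambda\Xi$ has a uniformly bounded inverse in $\|\cdot\|_\gamma$.

The implicit function theorem gives $\lambda(y,p)$, with $\|D_y\lambda\|_\gamma\le C\eta$. Since also $\|\lambda\|_\infty\le C\eta$, the matrices
$$K=D_y(w_0,\dots,w_\nu),\qquad K'=D_y(s_0,\dots,s_{\nu-1})$$
have weighted operator norms at most $C\eta$.

*A determinant identity.* For $n<\nu$, we have $\theta=1$ near $y_n$. Hence, identically in $y$,
$$x_{n+1}-G(x_n,s_n,p)=y_{n+1}-G(y_n,0,q).\tag{10}$$
On the given orbit both sides vanish. There, put
$$A_n'=D_xG(x_n,s_n,p),\qquad b_n'=\partial_sG(x_n,s_n,p)=X_p(x_{n+1}).$$
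Define block matrices by
$$Ev=(v_0,\;v_1-A_0v_0,\;\dots,\;v_\nu-A_{\nu-1}v_{\nu-1}),$$
$$Ra=(0,\;b_0'a_0,\;\dots,\;b_{\nu-1}'a_{\nu-1}),$$
and let $E'$ be $E$ with $A_n'$ in place of $A_n$. Both $E$ and $E'$ have determinant 1.

Differentiating (10) shows that $\widetilde E=E'(I+K)-RK'$ agrees with $E$ in block rows $1,\dots,\nu$. Its block row 0 is $D_yx_0$. The first block column of $E^{-1}$ is $(I,A_0,A_1A_0,\dots)$, which is the derivative of the orbit with respect to $u$. Thus
$$\widetilde EE^{-1}=\begin{pmatrix}D_uh_p^T&*\\0&I\end{pmatrix}.$$
Taking determinants,
$$\det D_uh_p^T=\det(I+Z),\qquad Z=K-E'^{-1}RK'.\tag{11}$$

*The bound.* For maps, $R=0$. For flows, the identity $A_n'X_p(x_n)=X_p(x_{n+1})$ holds for real arguments, and so for complex ones by analytic continuation. It gives
$$(E'^{-1}Ra)_n=X_p(x_n)\sum_{i<n}a_i .$$
Since $e^{-\gamma n}\sum_{i<n}|a_i|\le\|a\|_\gamma/(e^\gamma-1)$, the operator $E'^{-1}R$ is uniformly bounded in the weighted norm.

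Hence $\|Z\|_\gamma\le C\eta\le1/2$. The same bound holds for each of the $d(\nu+1)$ eigenvalues of $Z$. The required logarithm is $\operatorname{tr}\log(I+Z)$. ∎

### 5.4 Proof of Theorem 1

Part (a) follows from §5.2 and Lemma 6. For part (b), let $p$ be real and take $r$ so small that all $|s_n|\le1/2$. For $n\le\nu$,
$$x_n=\Phi_p^{t_n}(x_0),\qquad n/2\le t_n\le3n/2,\qquad|x_n-y_n|\le C\eta .$$
We make three observations about $x=h_p^T(u)$.

(i) *If $m=m(u)<T$ and $u\in B_j(q)$, then $x\in B_j(p)$ and $m_p(x)\le2T+2$.* Indeed, $\Phi_p^1(x_m)$ is within $C\eta$ of $y_{m+1}\in W_j$, so it lies in $U_j$. By (5), $m_p(x)\le3m/2+3\le 2T+2$.

(ii) *If $m(u)\ge T$, then $m_p(x)>(T-3)/2$.* Otherwise $t_{T-1}\ge m_p(x)+1$, so $x_{T-1}\in W$ by (5). Then $y_{T-1}\in U$, a contradiction.

(iii) *Every point of $O$ has exactly one preimage under $h_p^T$.* For small $r$, the closed ball of radius $2C_0r$ about the point is a Euclidean ball in $\operatorname{int}Q$. It contains every preimage. The straight homotopy to the identity shows that $h_p^T$ has Brouwer degree 1 on this ball at that point. By Lemma 6, every preimage is nondegenerate and contributes $+1$ to the degree.

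The inclusion in (b) is (i). Given $x\in O\cap B_j(p)$, choose $T\ge2m_p(x)+3$, and let $u$ be the preimage from (iii). By (ii), $m(u)<T$, so $h_p(u)=x$. Since the basins are disjoint, (i) shows that $u\in B_j(q)$.

Two preimages under $h_p$ would also be preimages under $h_p^T$ for large $T$, which (iii) excludes. Finally, $J_p>0$, and (2) is the change-of-variables formula. ∎

### 5.5 Proof of Theorem 2

Apply Theorem 1 with a compact set $O$ that contains a neighbourhood of $O_1$. Decrease $r$ until $C_0r\le\kappa/8$, until $h_p(O_1\cap\Omega)\subset O$, and until $O_1$ contains the $2C_0r$-neighbourhood of the support of $\rho$. The integrand of (2) then vanishes outside $O_1$.

Put $H(u)=e^{\kappa(1+m(u))/8}$. By (1), $|J_p|\le H$. By (H2), $H^a$ is integrable over $Q$ for every $a<8$.

*(a)* If $x\in O$ and $m_p(x)>2T+2$, then by (i) its preimage under $h_p^T$ has $m(u)\ge T$. Lemma 6 and (H2) give
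$$\operatorname{vol}\{x\in O:m_p(x)>2T+2\}\le Ce^{\kappa T/8}e^{-\kappa T}.$$
Letting $T\to\infty$ shows that almost every point of $O$ is captured.

*(b)* Define $\operatorname{osc}(x,t)=\sup_{|x'-x|\le t}|\rho(x')-\rho(x)|$. Both kinds of density satisfy
$$\rho\le C,\qquad\int_O\operatorname{osc}(x,t)\,dx\le Ct.\tag{12}$$
Let $p,p'$ be real, within $r/4$ of $q$ and within $t$ of each other. Cauchy's estimates give $|h_{p'}-h_p|\le Ct$ and $|J_{p'}-J_p|\le CtH$. Therefore
$$|\rho(h_{p'})J_{p'}-\rho(h_p)J_p|\le\Delta_{p,t}:=\operatorname{osc}(h_p,Ct)\,J_p+CtH.\tag{13}$$
The change of variables $x=h_p(u)$ and (12) give $\int_{O_1}\Delta_{p,t}\le Ct$. By (2), $F_j$ is Lipschitz.

*(c)* For $|p-q|\le r/2$, Cauchy's estimates bound the $p$-derivatives of $h_p$ of order $n\ge1$ by $C^{n+1}n!$. They bound those of $J_p$ by $C^{n+1}n!\,H$. Since $H$ is integrable, (2) can be differentiated under the integral as often as $\rho$ permits.

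Gevrey bounds are preserved by products and by composition with analytic maps, with constants depending only on the given bounds [10]. If $\rho$ has class $\sigma$, the derivatives of the integrand are thus at most $C^{n+1}n!^\sigma H$, and $F_j$ has class $\sigma$. Formula (3) follows from $\partial J_p/\partial p_i|_{p=q}=\operatorname{div}v_i$. ∎

### 5.6 Proof of Theorem 3

We obtain an error of at most $C\varepsilon$ for small $\varepsilon$. Rescaling $\varepsilon$ then gives the statement.

*(a)* By compactness, finitely many anchors cover $P$. A union bound reduces the problem to one anchor. If $\rho$ is uniform on a box, averaging it over a cube of side $\varepsilon$ changes each $F_j$ by at most $C\varepsilon$. It also preserves (12), with constants independent of $\varepsilon$. We may therefore assume that $\rho$ satisfies (12) and has Lipschitz constant at most $C/\varepsilon$.

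*Sampling error.* First use the exact $h_p$ and $J_p$. By (2), the estimator (4) is unbiased. By the Cauchy–Schwarz inequality, the change of variables and (12),
$$\int_{O_1}\operatorname{osc}(h_p,Ct)^2J_p^2\le\Big(\int_{O_1}\operatorname{osc}(h_p,Ct)^4J_p\Big)^{1/2}\Big(\int_{O_1}H^3\Big)^{1/2}\le Ct^{1/2}.$$
So $\|\Delta_{p,t}\|_{L^2}\le Ct^{1/4}$.

Take $p$ in a $t$-net of the anchor's box. By (13), the functions $\mathbf 1_{B_j(q)}\,\rho(h_p)J_p$ are covered by $Ct^{-k}$ brackets of $L^2$ width $Ct^{1/4}$. They have the square-integrable envelope $CH$.

We use the bracketing maximal inequality [11, Corollary 19.35]. It bounds the expected supremum of the error of $N$-sample means by a universal constant times
$$N^{-1/2}\int_0^{\|\text{envelope}\|_{L^2}}\sqrt{\log\mathcal N(\tau)}\,d\tau ,$$
where $\mathcal N(\tau)$ is the number of brackets of width $\tau$ needed. Here $\mathcal N(\tau)\le C\tau^{-4k}$, so
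$$\mathbb E\max_j\sup_p|\widehat F_j(p)-F_j(p)|\le CN^{-1/2}.$$
Take $N=\lceil\varepsilon^{-2}\rceil$.

*Interpolation error.* The functions $h_p(u)-u$ and $\log J_p(u)/(1+m(u))$ are holomorphic and uniformly bounded for $|p-q|<r$. Tensor Chebyshev interpolation of degree $D$ on the real box $|p-q|\le r/4$ has error at most $C2^{-D}$. It amplifies errors in the data by at most $\Lambda^k$, where $\Lambda=O(\log D)$ [12, Chapters 8 and 15]. Take $D=O(\log(1/\varepsilon))$ with $2^{-D}\le\varepsilon^2$.

At each node, $O(\log(1/\varepsilon))$ iterations of (9) give $\lambda$ to accuracy $\varepsilon^3$. The formulas of §5.3 express $Z$ as a uniformly Lipschitz function of $\lambda$, in the weighted operator norm. So (11) gives $\log J_p$ at the node to accuracy $C\varepsilon^3(1+m)$.

The interpolants thus approximate $h_p$ within $C\varepsilon^2$ and $\log J_p$ within $C\varepsilon^2(1+m)$. Each term $\rho(h_p)J_p$ changes by at most $C\varepsilon H^2$, uniformly in $p$. This adds at most $C\varepsilon$ to the expected error.

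*Confidence and work.* By Markov's inequality, one repetition has uniform error at most $C\varepsilon$ with probability at least $3/4$. By Hoeffding's inequality, more than half of $O(\log(1/\delta))$ repetitions do so with probability at least $1-\delta$. Their pointwise median then satisfies the same bound.

Each iteration of (9) evaluates $G$ at $m+1$ points. Forming $Z$ uses two derivatives of $G$ at $O(m+1)$ points. By (H2), $m$ has finite mean. Each sample therefore costs $O(D^k\log(1/\varepsilon))$ evaluations on average, as claimed.

*(b)* By Theorem 2(c) and compactness, each $F_j$ is of Gevrey class $\sigma$ on $P$. In each variable, Jackson's theorem gives polynomials of degree $D$ with error at most $C(Cn^\sigma/D)^n$ for $1\le n\le D/2$. Taking $n$ to be a small multiple of $D^{1/\sigma}$ makes this at most $Ce^{-cD^{1/\sigma}}$.

Interpolating one variable at a time gives a total error of at most $C\Lambda^ke^{-cD^{1/\sigma}}$. This is at most $\varepsilon$ for some $D=O(\log^\sigma(1/\varepsilon))$.

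At each of the $(D+1)^k$ nodes, draw $C\Lambda^{2k}\varepsilon^{-2}\log(D/\delta)$ samples from $\rho$. By Hoeffding's inequality and a union bound, all nodal errors are at most $\varepsilon/\Lambda^k$ with probability at least $1-\delta$. The interpolant then has error at most $2\varepsilon$. Since $\Lambda^{2k}\log D=O(\log(1/\varepsilon))$, the stated count follows. ∎

---

# Supplementary Information

## SI1 Proof of Proposition 4

By the spectral decomposition theorem, the chain recurrent set in $Q\setminus U$ is a finite union of basic sets. Every complete orbit in $Q\setminus U$ lies in the stable manifold of an orbit in one of them, and in the unstable manifold of an orbit in one of them [13].

*(H1).* The one-sided case is automatic, so let $\xi$ be a bounded two-sided solution. If $v_{n+1}=A_nv_n$, then $\xi_{n-1}\cdot v_n$ is constant in $n$. Hence $\xi$ annihilates every tangent solution that tends to zero in forward time or in backward time. It also annihilates the flow direction. By transversality these directions span the tangent space, so $\xi=0$.

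*(H2).* We use the following result [14, 15]. A $C^2$ basic set that is not an attractor has a neighbourhood in which the points remaining for $n$ steps have exponentially small volume. Let $V$ be a union of small such neighbourhoods, with a common rate $\kappa_0$.

Conley's Lyapunov function [16] is nonincreasing along orbits. It decreases by a definite amount at each step taken from $Q\setminus(U\cup V)$. So an orbit spends at most a fixed number $n_0$ of steps there.

If $m(u)\ge n$, the first $n$ steps therefore contain $R=n_0+1$ consecutive stays in $V$, some possibly empty. Their lengths add up to at least $n-n_0$.

Choose $\beta>0$ with $|\det D\Phi_q^1|\ge e^{-\beta}$ on $Q$, and set
$$a=\max(2,\,4\beta/\kappa_0),\qquad\tau_i=\tfrac12a^{i-R}(n-n_0),\qquad1\le i\le R.$$
Since $\sum_i\tau_i<n-n_0$, there is a first $i$ for which the $i$th stay has length at least $\tau_i$. That stay begins at a time $t\le n_0+2\tau_i/a$.

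For given $i$ and $t$, the corresponding initial conditions have volume at most
$$Ce^{\beta t}e^{-\kappa_0\tau_i}\le Ce^{-\kappa_0\tau_i/2}.$$
Summing over $i$ and $t$ gives $Cne^{-\kappa_0\tau_1/2}$, which decays exponentially in $n$. ∎

## SI2 Historic tracing of the ingredients

Following basin fractions across parameters goes back to [2, 17], and it was developed into global continuation in [1, 3, 4]. The closest work on reducing its cost is [5]. Parameter sensitivities of basins have been obtained for Markov approximations of the dynamics [18]. They have also been obtained for minimal critical perturbations when the edge state is not chaotic [19].

Condition (H1) is a form of the linear transversality criteria of Sacker and Sell [20] and Mañé [21]. The compactness argument of Lemma 5 is in their spirit, and decay of inverses of banded matrices is due to Demko, Moss and Smith [22]. Moving orbits by a right inverse of the linearized equation underlies Robbin's structural stability theorem [23]. The least-squares choice, including time dilation, is that of Wang, Hu and Blonigan [8]. Reweighting a mapped sample by a Jacobian is Jarzynski's device [9].

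Ruelle proved that the dimension of an analytic conformal repeller is analytic in the parameters [24], and that averages on hyperbolic attractors are differentiable [25]. Ni's algorithm for the latter also combines shadowing with a divergence term [26]. These results concern invariant sets and measures, whereas ours concern the volumes of basins. To our knowledge, the transport of basins with the bound (1), Theorem 2 in this generality, and the costs in Theorem 3 are new.
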